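\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\title{Approximating rectilinear Steiner arborescences in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{rectilinear Steiner arborescence problem} (RSA) we are given $n$ terminals in the nonnegative orthant of $\mathbb{R}^d$, and we seek a rectilinear network of minimum length that joins each of them to the origin by a shortest path. RSA and rectangle stabbing are the two subroutines behind the known approximations for the \emph{generalized minimum Manhattan network} problem (GMMN). In the plane both admit a PTAS. For $d\ge3$, the best known ratio for RSA has been $O(\log n)$, and Das et al.~\cite{Das} left it open whether a constant is possible.

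We answer this question with an $O(d^2)$-approximation whose running time is polynomial in $n$ and $d$. We then give the first approximation schemes beyond the plane: a QPTAS for $d=3$ and, for every fixed $d$ and $\eps$, a $(1+\eps)$-approximation in time $n^{(\log n)^{O((\log\log n)^2)}}$. Hence RSA is not APX-hard in any fixed dimension, unless NP has subexponential-time algorithms. As an application, the ratio for GMMN in dimension $d\ge3$ improves from $O(\log^{d+1}n)$ to $O(\log^d n)$.
\end{abstract}

\section{Introduction}

The rectilinear Steiner arborescence problem (RSA) is a classical problem in geometric network design. Its input is a set $V\subseteq\mathbb{R}^d_{\ge0}$ of $n$ \emph{terminals}. The task is to find axis-parallel segments of minimum total length that contain a Manhattan path, i.e., a rectilinear path that is monotone in each coordinate, from every terminal to the origin. The problem goes back to Nastansky, Selkow, and Stewart~\cite{NSS} and is used in VLSI routing~\cite{CLZ}.

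We write $q\le p$, and say that $q$ is \emph{below} $p$ and $p$ is \emph{above} $q$, if the inequality holds in every coordinate. The \emph{meet} $\bigwedge X$ of a set of points is their coordinatewise minimum, and $p\vee q$ is the coordinatewise maximum. We write $\|\cdot\|$ for the $\ell_1$-norm and call $\|p\|$ the \emph{level} of $p$. An \emph{edge} is a pair of distinct points $q\le p$ of the orthant. It has \emph{tail} $p$, \emph{head} $q$, and length $\|p\|-\|q\|$. A \emph{solution} is a finite set $G$ of edges such that every terminal and every head, other than the origin, is the tail of an edge. Its \emph{vertices} are the endpoints of its edges, and its cost $c(G)$ is their total length. This is equivalent to the geometric definition, since each edge can be drawn as a Manhattan path and each feasible network contains a tree of such paths. Suppressing non-terminals with one child, and raising the others to the meet of their children, shows that some optimal solution has at most $2n$ edges and uses only the origin and meets of terminals. We denote its cost by $\OPT$.

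RSA is the single-source case of the generalized minimum Manhattan network problem (GMMN), in which $n$ given pairs of points must be joined by Manhattan paths. Das, Fleszar, Kobourov, Spoerhase, Veeramoni, and Wolff~\cite{Das} reduced planar GMMN, at a logarithmic loss, to RSA and to stabbing rectangles with horizontal segments. Both subproblems are well understood in the plane. For stabbing, Khan, Subramanian, and Wiese~\cite{KSW} obtained a PTAS, following work of Chan et al.~\cite{Chan} and Eisenbrand et al.~\cite{EGSV}. Planar RSA is NP-hard~\cite{SS}. Rao, Sadayappan, Hwang, and Shor~\cite{RSHS} gave a 2-approximation for it, and Lu and Ruan~\cite{LR} and Zachariasen~\cite{Zach} gave PTASs based on Arora's technique~\cite{Arora}.

Much less is known for $d\ge3$. Arora's technique bundles the paths that cross the boundary of a cell. In the plane, the crossing points on one side of a cell are totally ordered, so all paths can be redirected to the lowest one. For $d\ge3$ these points can be pairwise incomparable. A path redirected to their meet may be unable to rejoin any of the original paths for a very long distance. To our knowledge, the best ratio for fixed $d\ge3$ is $O(\log n)$~\cite{RSHS,Das}. Das et al.\ name a constant factor approximation as an open problem, and no approximation scheme was known.

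\subsection{Our results}

We resolve this problem with an $O(d^2)$-approximation for RSA that uses $O(dn^3)$ arithmetic operations (Theorem~\ref{thm:const}). Moreover, for all fixed $d$ and $\eps$ we compute a $(1+\eps)$-approximation in time $n^{(\log n)^{O((\log\log n)^2)}}$ (Theorem~\ref{thm:scheme}), and for $d=3$ we obtain a QPTAS (Theorem~\ref{thm:three}). All three algorithms are deterministic. We do not obtain a PTAS for any $d\ge3$, and this remains open.

The first algorithm sweeps towards the origin and merges clusters of terminals at their meet, like the planar algorithm in~\cite{RSHS}. The new ingredient is that a cluster accepts a detour proportional to its age. We compare the outcome with a stabbing problem: at each level, how many points are needed so that every higher terminal is above one of them? We show that the integral of this number is within a factor $O(d^2)$ of $\OPT$, although the points may be chosen independently at each level.

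The approximation schemes use a dynamic program (DP) whose cells consist of a box and a few guessed edges, as in~\cite{Arora,KSW}. The DP succeeds if some near-optimal solution is \emph{thin}, meaning that the vertices in any cube lie above few nearby vertices. Our main structural result is that such a solution exists. We first show that any subtree of the optimum can be made thin at a constant factor loss. We can afford this only on a few random intervals of scales. Between these intervals we exploit that extra paths are cheap wherever the optimum is crowded. The two steps together take care of almost every cube. For $d=3$ a different construction, which adds only straight segments, gives a better bound.

Finally, our constant factor approximation yields an $O(\log^d n)$-approximation for GMMN in every fixed dimension $d$. For $d\ge3$ the previous ratio was $O(\log^{d+1}n)$~\cite{Das}.

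\subsection{Further related work}

RSA is a special case of the directed Steiner tree problem, which has a polynomial time $O(n^\eps)$-approximation for every $\eps>0$~\cite{Char}. Without the requirement of shortest paths one obtains the rectilinear Steiner tree problem, which has a PTAS in every fixed dimension~\cite{Arora}. In the plane, online~\cite{KK}, depth-restricted~\cite{Mass}, and multi-root~\cite{MPZ} variants of RSA have been studied.

GMMN was introduced by Chepoi, Nouioua, and Vax\`es~\cite{CNV}. If all pairs of a point set must be joined, it becomes the minimum Manhattan network problem. This problem has a 2-approximation in the plane~\cite{CNV} and is APX-hard for $d=3$~\cite{MSU}.

\section{Constant factor approximation}\label{sec:const}

In this section $d$ is part of the input, $\one=(1,\dots,1)$, and diameters refer to the $\ell_\infty$-norm.

\subsection{A lower bound from stabbing}

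For $t>0$, a set $H$ of points of level $t$ \emph{stabs} $V$ if every terminal of level at least $t$ is above a point of $H$. Let $\tau(t)$ be the minimum size of such a set. The following bound underlies the planar analysis in~\cite{RSHS}.

\begin{lem}\label{lem:lb}
$\OPT\ge\int_0^\infty\tau(t)\,dt$.
\end{lem}
\begin{proof}
Draw the edges of an optimal solution as Manhattan paths. Each edge has exactly one point at each level between those of its endpoints. The points of level $t$ stab $V$, and integrating their number gives at most $\OPT$.
\end{proof}

We also need that a set of $k$ points has only $O(k)$ essentially different subsets. This is a variant of the linear bound for well-separated pair decompositions~\cite{CK}. We derive it from the farthest-point ordering of Gonzalez~\cite{Gon}.

\begin{lem}\label{lem:types}
Let $H$ be a set of $k\ge1$ points. The subsets of $H$ with at least two points can be divided into at most $k-1$ \emph{types} such that $\diam(X\cup X')\le8\diam X$ whenever $X$ and $X'$ have the same type.
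\end{lem}
\begin{proof}
All distances in this proof are in the $\ell_\infty$-norm. Order $H$ as $g_1,\dots,g_k$ such that each $g_j$ is a point farthest from $\{g_1,\dots,g_{j-1}\}$. Let $r_j$ be this distance, so that $\infty=r_1\ge r_2\ge\dots\ge r_k$.

Let $X$ have diameter $D>0$. The points $g_j$ with $r_j>D/3$ form a prefix of the order, and every point of $H$ is within $D/3$ of this prefix. Take two points of $X$ at distance $D$, and for each of them a prefix point within $D/3$. These prefix points are distinct and at most $5D/3$ apart. The type of $X$ is the larger of their indices, say $j\ge2$. Then $D/3<r_j\le5D/3$, and $X$ lies within $4D/3$ of $g_j$.

If $X'$ also has type $j$, then $\diam X'<3r_j\le5D$, so $X'$ lies within $20D/3$ of $g_j$. The claim follows.
\end{proof}

\subsection{Description of the algorithm}

We maintain a partition of $V$ into \emph{clusters}, starting with singletons. The \emph{apex} of a cluster $C$ is $p(C):=\bigwedge C$. Its \emph{leader} is its terminal of largest level, with ties broken by a fixed order, and $h(C)$ is the level of the leader. A time parameter $t$ decreases from the largest level of a terminal to $0$. At time $t$, a cluster $C$ is \emph{active} if $\|p(C)\|\ge t$, and its \emph{age} is $h(C)-t$. Let $m:=34d+1$. We apply the following operation whenever it is possible.

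\begin{quote}
\emph{Merge operation:} Let $C_1,\dots,C_m$ be distinct active clusters, among which $C_1$ has the smallest age $a$. Suppose that $p(C_i)\ge p(C_1)-17a\one$ for all $i$. Replace these clusters by their union $C$, and add an edge from each $p(C_i)$ to $p(C)$.
\end{quote}

At time $0$ we add an edge from each remaining apex to the origin. Here and later, edges of length zero are omitted. The result is a solution.

For a fixed $C_1$, the conditions on another cluster $C_i$ are $h(C_i)\ge h(C_1)$ and an upper bound on $t$ that can be computed with $O(d)$ operations. Hence the next merge can be found with $O(dn^2)$ operations. There are fewer than $n$ merges.

\subsection{Analysis of the algorithm}

Let $\nu(t)$ be the number of active clusters at time $t$, and let $A:=\int_0^\infty\nu(t)\,dt$.

\begin{lem}\label{lem:active}
If no merge takes place at time $t>0$, then $\nu(t)\le2(m-1)\tau(t)$.
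\end{lem}
\begin{proof}
Let $H$ be a smallest stabbing set of level $t$. For each terminal $v$ of level at least $t$ fix a point $\eta(v)\in H$ below $v$. For an active cluster $C$ let $X(C):=\{\eta(v):v\in C\}$, so that $p(C)\ge\bigwedge X(C)$. If $C$ has age $a$ and $v\in C$, then both $p(C)$ and $\eta(v)$ lie between $v-a\one$ and $v$. Thus $X(C)$ lies within $\ell_\infty$-distance $a$ of $p(C)$, and $\diam X(C)\le2a$.

Use the types of Lemma~\ref{lem:types}, and give each singleton a type of its own. There are fewer than $2\tau(t)$ types. Suppose that the sets of $m$ active clusters $C_1,\dots,C_m$ have the same type, and let $C_1$ have the smallest age $a$. Then $\diam(X(C_1)\cup X(C_i))\le16a$, so every point of $X(C_i)$ is above $p(C_1)-17a\one$. The same then holds for $p(C_i)$. Hence a merge is possible at time $t$, a contradiction.
\end{proof}

\begin{lem}\label{lem:charge}
The cost of the computed solution is at most $(m+1)A$.
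\end{lem}
\begin{proof}
For a merge at time $t$ that creates $C$, let $\delta:=t-\|p(C)\|$, which may be negative. Since $C_1$ is active and $p(C)\ge p(C_1)-17a\one$, we have $\delta\le17da$. Let $\Delta$ be the sum of $\max\{\delta,0\}$ over all merges.

The length of the edge added for a cluster is the sum of three terms: the value $\max\{-\delta,0\}$ of the merge that creates the cluster, the duration for which it is active, and the value $\delta$ of the merge that removes it. A term is zero if the respective merge does not exist. So each merge contributes $\max\{-\delta,0\}+m\delta\le m\max\{\delta,0\}$, and the total cost is at most $A+m\Delta$.

It remains to show that $\Delta\le A$. Let $\nu'(t)$ be the number of clusters at time $t$ with $h(C)\ge t$. If such a cluster is not active, then it was created by a merge, and it stays inactive for a duration of at most $\max\{\delta,0\}$. Hence $\int\nu'\le A+\Delta$.

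On the other hand, $\nu'(t)$ counts the leaders of level at least $t$. In each merge, $m-1$ terminals permanently cease to be leaders, and each of them has been counted for a duration of at least $a\ge\max\{\delta,0\}/(17d)$. Hence $\int\nu'\ge(m-1)\Delta/(17d)=2\Delta$.
\end{proof}

By Lemmas~\ref{lem:lb}, \ref{lem:active}, and~\ref{lem:charge}, the cost is at most $2(m^2-1)\int_0^\infty\tau(t)\,dt\le2(m^2-1)\OPT$.

\begin{thm}\label{thm:const}
There is an $O(d^2)$-approximation algorithm for RSA in $\mathbb{R}^d$ that uses $O(dn^3)$ arithmetic operations.
\end{thm}

\section{Approximation scheme}\label{sec:scheme}

From now on $d\ge2$ is fixed, and hidden constants may depend on $d$. We assume that $1/\eps\ge2$ is an integer.

\subsection{Preprocessing step}

Let $N$ be the smallest power of two larger than $n/\eps$. Let $\Gamma:=\{0,\dots,N-1\}^d$ and $L:=\log_2(2N)$.

\begin{lem}\label{lem:pre}
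At a loss of a factor $1+O(\eps)$, we may assume that $V\subseteq\Gamma$ and $\OPT\ge N/2$.
\end{lem}
\begin{proof}
Scale the input so that its largest coordinate is $n/\eps$, and round all coordinates down. Both before and after the rounding, $\OPT\ge n/\eps\ge N/2$. Rounding down the vertices of an optimal solution with at most $2n$ edges adds at most $2dn$ to its cost. Connecting the original terminals to the rounded ones costs at most $dn$.
\end{proof}

Draw an optimal solution with edges of unit length, and keep one outgoing edge at each point other than the origin. This yields a tree $T$ with vertices in $\Gamma$, rooted at the origin, with $\OPT$ edges.

A \emph{cube of scale $j$} is a set $Q=z+\{0,\dots,2^j-1\}^d$ with $z\in\mathbb{Z}^d$. Its \emph{corner} is $z$ and its side is $\sigma(Q):=2^j$. For a shift $b\in\Gamma$, the \emph{dissection} consists of the cube of scale $L$ with corner $-b$, which contains $\Gamma$, and of all cubes obtained by recursively splitting it into $2^d$ \emph{children}. An edge \emph{leaves} $Q$ if only its tail is in $Q$, and it \emph{enters} $Q$ if only its head is in $Q$. In both cases it \emph{crosses} $Q$. For uniformly random $b$, an edge of length $\ell$ within $\Gamma$ leaves a dissection cube of scale $j$ with probability at most $\ell/2^j$.

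\subsection{Description of the dynamic program}

A solution with vertices in $\Gamma$ is \emph{$\kappa$-light} for a shift if at most $\kappa$ edges cross each dissection cube. For each shift, our DP has a cell $\DP(Q,\cL)$ for every
\begin{itemize}
\item dissection cube $Q$, and
\item set $\cL$ of at most $\kappa$ edges with endpoints in $\Gamma$ that cross $Q$.
\end{itemize}
The cell stores a cheapest set $S$ of edges inside $Q\cap\Gamma$ with two properties. First, each point of $Q$ other than the origin that is a terminal or a head of an edge of $S\cup\cL$ is the tail of an edge of $S\cup\cL$. Second, at most $\kappa$ edges of $S\cup\cL$ cross each dissection cube inside $Q$.

If $Q$ is a single point, then $S=\emptyset$ or the cell is infeasible. Otherwise we try every set $\cL'$ of at most $2^d\kappa$ edges between different children of $Q$. For each child we look up the cell given by the edges of $\cL\cup\cL'$ that cross it, and we keep the cheapest feasible combination. Taking the best shift, we find a cheapest $\kappa$-light solution in time $N^{O(\kappa)}$.

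\subsection{Thin solutions}

A solution $G$ with vertices in $\Gamma$ is \emph{$W$-thin}, for an integer $W$, if every cube $Q$ of scale at most $L$ has a set of at most $W$ \emph{anchors}. These are vertices of $G$ such that each vertex of $G$ in $Q$ is above an anchor at distance at most $W\sigma(Q)$. Up to a factor $2^d$ in $W$, it suffices to check this for the cubes of any one dissection.

For thin solutions we can patch in the manner of Arora~\cite{Arora}.

\begin{lem}\label{lem:light}
If $G$ is $W$-thin, then for some shift and $\kappa=(WL/\eps)^{O(1)}$ there is a $\kappa$-light solution of cost at most $(1+\eps)c(G)$.
\end{lem}
\begin{proof}
Choose the shift uniformly at random. Let $W':=W(W+1)^d$ and $\gamma:=\eps/(2L)$, and let $\kappa_0\ge2W'$ be a threshold fixed below. We modify $G$ in rounds $j=0,\dots,L-1$, making all choices by fixed rules. We keep the invariant that if an edge leaves a cube of scale $j$ at the start of round $j$, then its tail is above a vertex of $G$ at distance at most $W2^j$.

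\emph{One round.} Consider a dissection cube $Q$ of scale $j$ that is left by $k>\kappa_0$ edges. The vertices of $G$ given by the invariant lie in $(W+1)^d$ cubes of scale $j$. So there are at most $W'$ anchors such that each tail $p$ of a leaving edge is above one of them, say $u$, with $\|p-u\|\le2W2^j$.

If $p=u$, we keep one leaving edge with tail $p$ and delete the others. Otherwise we delete all of them and add the path
\[
p=u\vee z_0,\quad u\vee z_1,\quad\dots,\quad u\vee z_j,\quad u,
\]
where $z_i$ is the corner of the dissection cube of scale $i$ that contains $p$. The point $u\vee z_i$ lies in that cube. Every former tail is still a tail, so we retain a solution. Of the new edges, only the at most $W'$ \emph{anchor edges} $(u\vee z_j,u)$ can leave $Q$. They have length at most $2W2^j$, so the invariant is maintained.

There are at most $\min\{k,W'2^{d(j-i)}\}$ distinct edges $(u\vee z_i,u\vee z_{i+1})$, each of length at most $d2^i$. Their total length over all $i$ is $O(2^jk^{1-1/d}(W')^{1/d})$. Let us charge each anchor edge its length plus $d2^j$. For a suitable $\kappa_0=(WL/\eps)^{O(1)}$, the total charge for all new edges of $Q$ is then at most $\gamma2^jk$.

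\emph{Cost.} Let $X_j$ be $2^j$ times the number of edges that leave cubes of scale $j$ at the start of round $j$. These are edges of $G$ or anchor edges from rounds $i<j$. An anchor edge of length $\ell$ from round $i$ is determined by $b\bmod2^i$. It crosses at most $\ell/2^i+d$ hyperplanes of the grid of scale $i$. Given $b\bmod2^i$, each of them belongs to the grid of scale $j$ with probability $2^{i-j}$. Therefore
\[
\Exp[X_j]\le c(G)+\gamma\sum_{i<j}\Exp[X_i].
\]
By induction $\Exp[X_j]\le2c(G)$. The expected added length is thus at most $2\gamma Lc(G)=\eps c(G)$.

\emph{Lightness.} After its own round, a cube $Q$ is left by at most $\kappa_0$ edges. A later round adds at most $L+1$ edges per anchor that leave $Q$: such an edge has tail $u\vee z_i$, where $z_i$ is the corner of a dissection cube containing $Q$. So in the end at most $\kappa_1:=\kappa_0+L(L+1)W'$ edges leave any dissection cube. An edge that enters $Q$ leaves a child of the smallest dissection cube containing both its endpoints, and that cube contains $Q$. Hence at most $2^dL\kappa_1$ edges enter $Q$.
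\end{proof}

\subsection{Closure of a subtree}

It remains to construct a thin solution. To this end we fix one dissection, unrelated to the random one above. For the rest of this section, all cubes belong to it.

The \emph{components} of a cube $Q$ are those of the subgraph of $T$ induced by $Q$. Let $e(Q)$ be their number. The root of each component is the origin or the tail of an edge leaving $Q$. For a random shift, the expected sum of $\sigma(Q)e(Q)$ over the cubes of scale $j$ is thus at most $\OPT+2^j$. So we can fix the dissection such that
\begin{equation}\label{eq:sum}
\sum_Q\sigma(Q)e(Q)=O(L\cdot\OPT).
\end{equation}

Let $Q^+$ be the box obtained by extending $Q$ by $\sigma(Q)$ in every direction. If a subtree $F$ of $T$ has $k(t)$ vertices of level $t$, its \emph{excess} is $\mathrm{ex}(F):=\sum_t\max\{k(t)-1,0\}$. The next lemma makes $F$ thin at a cost proportional to its excess, with no dependence on the number of scales.

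\begin{lem}\label{lem:closure}
Each subtree $F$ of $T$ can be extended, by edges of total length $O(\mathrm{ex}(F))$, to a \emph{closure} $\overline F$ in which every new vertex is a tail, such that for each cube $Q$ the following hold.
\begin{enumerate}
\item[(i)] Every vertex of $\overline F$ is a meet of vertices of $F$.
\item[(ii)] If $F\cap Q^+\ne\emptyset$, then some vertex $g(Q)$ of $\overline F$, at distance $O(\sigma(Q))$ from $Q$, is below all of $F\cap Q^+$.
\item[(iii)] There are $O(L)$ vertices of $\overline F$, at distance $O(\sigma(Q))$ from $Q$, such that each vertex of $\overline F$ in $Q$ is above one of them.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu(Q):=\bigwedge(F\cap Q^+)$, which lies in $Q^+$. Call $Q$ \emph{branching} if there are vertices $v\in F\cap Q$ and $w\in F$ of equal level with $\sigma(Q)/2<\|v-w\|_\infty\le\sigma(Q)$. The new vertices are the points $\mu(Q)$ of the branching cubes.

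For (ii), let $t$ be the larger of $\|\mu(Q)\|-1$ and the level of the root of $F$. Let $X$ be the set of ancestors of level $t$ of the vertices in $F\cap Q^+$. Then $\bigwedge X\le\mu(Q)$, and $X$ is within distance $O(\sigma(Q))$ of $Q$. If $X$ is a single vertex, we take it as $g(Q)$.

Otherwise $t=\|\mu(Q)\|-1$. Let $Q'$ be the cube with $\sigma(Q')/2<\diam X\le\sigma(Q')$ that contains one point of a diametral pair of $X$. This cube is branching, $X\subseteq(Q')^+$, and $\sigma(Q')=O(\sigma(Q))$. We take $g(Q):=\mu(Q')\le\bigwedge X$, which has a smaller level than $\mu(Q)$.

For each branching cube $Q$ we add the edge from $\mu(Q)$ to $g(Q)$, of length $O(\sigma(Q))$. Its length can be zero only if $\mu(Q)\in F$, so every new vertex is a tail.

To bound the cost, consider a branching cube $Q$ of side $\sigma$ and its pair $v,w$. Moving both vertices to their parents changes their $\ell_\infty$-distance by at most one. Hence on at least $\sigma/4$ levels there is a pair of vertices of $F$, one of them in $Q^+$, whose $\ell_\infty$-distance is in $(\sigma/4,5\sigma/4]$. On each such level $t$, charge $Q$ to the type of this pair, using Lemma~\ref{lem:types} for the $k(t)$ vertices of that level. The cubes charged to one type have sides within a constant factor of each other, and their distance is at most a constant times their side. So there are $O(1)$ of them. Therefore the sides of all branching cubes sum to $O(\mathrm{ex}(F))$.

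For (iii), suppose that $\mu(Q')\in Q$ and $\sigma(Q')\le\sigma(Q)/4$. Then $(Q')^+\subseteq Q^+$, so $\mu(Q')$ is above $g(Q)$, as is every vertex of $F\cap Q$. For each larger side there are only $O(1)$ cubes $Q'$ with $\mu(Q')\in Q$, and we take these points themselves.
\end{proof}

\subsection{Definition of the thin solution}

We obtain $G$ by adding edges to $T$. The parameters are
\[
\pi:=\frac{\eps}{\log_2L},\qquad K:=\left\lceil\frac{3\ln(L/\eps)}{\pi}\right\rceil,\qquad\Lambda:=\frac{L^2}{\eps},\qquad R:=\Lambda^K.
\]
For each power of two $\lambda$ with $1\le\lambda<2L$, the \emph{intervals of class $\lambda$} are $[s\lambda,(s+2)\lambda]$ for the integers $0\le s\le L/\lambda$. There are $O(\log L)$ classes and $O(L)$ intervals. We \emph{buy} each interval independently with probability $\pi$. For an interval $J$, consider the cubes $B$ with scale in $J$ and $e(B)\le R$, and let $\cB(J)$ be the set of maximal ones.

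For cubes $Q\subseteq B$, let $e(B,Q)$ be the number of components of $B$ that meet $Q$. Note that $e(B,Q)\le e(Q')$ whenever $Q\subseteq Q'\subseteq B$.

The following three operations define when a cube $B$ with $e(B)\le R$ \emph{reaches} a cube $Q\subseteq B$. Whenever it does, each component $C$ of $B$ that meets $Q$ has a \emph{representative} for $Q$. This is a vertex of $G$ that is below all of $C\cap Q$ and at distance $O(\sigma(Q))$ from $Q$.

\begin{enumerate}
\item \emph{Root operation:} Each cube $B$ with $e(B)\le R$ reaches itself. The representatives are the roots of its components.

\item \emph{Closure operation:} Let $J=[\alpha,\beta]$ be bought and let $B\in\cB(J)$. Then $B$ reaches all cubes $Q\subseteq B$ with scale in $J$. For each component $C$ of $B$, let $F$ be the subtree formed by the root of $C$ and those vertices of $C$ that have a descendant in $T$ at distance $2^\alpha$. We add $\overline F$ to $G$. Each vertex of $C\cap Q$ has an ancestor in $F$ within distance $2^\alpha\le\sigma(Q)$, and hence in $Q^+$. So Lemma~\ref{lem:closure}(ii) provides the representative.

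\item \emph{Meet operation:} If $B$ reaches the parent of $Q$ and $e(Q)\ge\Lambda\cdot e(B,Q)$, then $B$ reaches $Q$. For each component $C$ of $B$ that meets $Q$, the representative is $\bigwedge(C\cap Q)$. We add an edge from it to the representative of $C$ for the parent of $Q$. This edge has length $O(\sigma(Q))$.
\end{enumerate}

We apply these operations exhaustively. A cube \emph{fails} if no cube reaches it. A cube $B$ is \emph{bad} if $e(B)\le\Lambda R$ and $B$ or one of its children fails. As the last step, for each maximal bad cube we add the closures of all its components to $G$.

\subsection{Analysis of the thin solution}

The key point is that every crowded cube has many independent chances to be reached.

\begin{lem}\label{lem:fail}
Each cube fails with probability at most $\eps/L$. Every cube that fails is contained in a bad cube.
\end{lem}
\begin{proof}
Only a cube $Q$ with $e(Q)>R$ can fail. For $i=0,\dots,K$, let $Q_i$ be the smallest cube containing $Q$ with $e(Q_i)\le\Lambda^i$. It exists because the cube of scale $L$ has one component. Let $s_i$ be its scale, so that $s_0\ge s_1\ge\dots\ge s_K$.

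Suppose that for some $i<K$ a cube $B\supseteq Q_i$ reaches $Q_{i+1}$. Every cube $Q'$ with $Q\subseteq Q'\subsetneq Q_{i+1}$ satisfies
\[
e(Q')>\Lambda^{i+1}\ge\Lambda\cdot e(Q_i)\ge\Lambda\cdot e(B,Q').
\]
So $B$ reaches $Q$ by meet operations.

If $s_i=s_{i+1}$ for some $i$, this applies with $B=Q_i$, by the root operation. It also applies if a bought interval $J$ contains $[s_{i+1},s_i]$. In that case $Q_i$ lies in a cube of $\cB(J)$, which reaches $Q_{i+1}$ by the closure operation.

We may thus assume that the $K$ ranges $[s_{i+1},s_i]$ have positive lengths. A range with length in $(\lambda/2,\lambda]$ lies in an interval of class $\lambda$, and we assign it to one such interval. The ranges have disjoint interiors, so at most three are assigned to the same interval. Hence $Q$ fails with probability at most $(1-\pi)^{K/3}\le\eps/L$.

For the second claim, let $Q$ be a maximal cube that fails. It has a parent, and some cube $B$ reaches this parent. Since the meet operation does not apply, $e(Q)<\Lambda\cdot e(B,Q)\le\Lambda R$. So $Q$ is bad.
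\end{proof}

\begin{lem}\label{lem:cost}
$\Exp[c(G)]\le(1+O(\eps))\OPT$.
\end{lem}
\begin{proof}
For a cube $Q$ there are at most $L$ meet operations, one for each $B$, and each costs $O(\sigma(Q)e(Q)/\Lambda)$. By~\eqref{eq:sum}, all meet operations together cost $O(L^2/\Lambda)\OPT=O(\eps)\OPT$.

The closures added in the last step cost $O(1)$ per vertex of $T$ that lies in a bad cube. For a given vertex, this requires one of $O(L)$ fixed cubes to fail. By Lemma~\ref{lem:fail}, the expected cost is $O(\eps)\OPT$.

For the closure operations, partition the vertices of $T$ into paths by continuing from each inner vertex to a child with a deepest subtree. Let $|P|$ be the number of vertices of a path $P$. Consider $J=[\alpha,\beta]$, a cube $B\in\cB(J)$, a component $C$ of $B$, and the corresponding subtree $F$.

The path through the root of $C$ has at most one vertex per level. So $\mathrm{ex}(F)$ is at most the number of vertices of $F$ on other paths. Each other path $P$ that meets $F$ starts in $C$, satisfies $|P|>2^\alpha$, and has at most $d2^\beta$ vertices in $B$. The cubes of $\cB(J)$ are disjoint, so buying $J$ costs
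\[
O\Big(\sum_{P:\,|P|>2^\alpha}\min\{|P|,d2^\beta\}\Big).
\]
Fix $P$ and sum its terms over the intervals of one class. At most two of these intervals satisfy $2^\alpha<|P|\le2^\beta$, and those with $2^\beta<|P|$ give a geometric series. The sum is thus $O(|P|)$. Hence the expected cost of all closure operations is $O(\pi\log L)\OPT=O(\eps)\OPT$.
\end{proof}

\begin{lem}\label{lem:thin}
The solution $G$ is $O(L^3\Lambda R)$-thin.
\end{lem}
\begin{proof}
Fix a cube $Q$. All anchors below are at distance $O(\sigma(Q))$ from $Q$.

We start with the vertices of $T$ in $Q$. If some cube reaches $Q$, we use its at most $R$ representatives. Otherwise $Q$ lies in a maximal bad cube, by Lemma~\ref{lem:fail}. Then Lemma~\ref{lem:closure}(ii) gives one anchor for each of the at most $\Lambda R$ components of that cube that meet $Q$.

Every other vertex of $G$ in $Q$ was added for a component $C$ of a cube $B$ with $e(B)\le\Lambda R$, and it is a meet of vertices of $C$. So it lies in $B$ and above the root of $C$. If $B\subseteq Q$, this root is a vertex of $T$ in $Q$, and no further anchor is needed.

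There remain at most $L\Lambda R$ pairs $(B,C)$ with $B\supsetneq Q$. For each pair we added $O(L)$ closures, and each closure needs $O(L)$ anchors by Lemma~\ref{lem:closure}(iii). Finally, consider the points $\bigwedge(C\cap Q')\in Q$ added by meet operations for this pair. At most $L$ of them have $Q'\supseteq Q$, and we make these anchors. If $Q'\subsetneq Q$, then $B$ reaches $Q$ as well, because the cubes reached by $B$ are closed under taking parents within $B$. All these points are then above the representative of $C$ for $Q$.
\end{proof}

By Lemmas~\ref{lem:cost} and~\ref{lem:thin}, there is a $W$-thin solution of cost $(1+O(\eps))\OPT$ with
\[
\log W=O(K\log\Lambda)=O\big(\eps^{-1}\log^3(L/\eps)\big).
\]
By Lemma~\ref{lem:light}, the DP finds a solution of cost $(1+O(\eps))\OPT$ in time $2^{(WL/\eps)^{O(1)}}$. Randomness was used only to show that this solution exists. Since $L=O(\log(n/\eps))$, rescaling $\eps$ gives the following.

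\begin{thm}\label{thm:scheme}
For all fixed $d$ and $\eps>0$, there is a $(1+\eps)$-approximation algorithm for RSA in $\mathbb{R}^d$ with running time $n^{(\log n)^{O((\log\log n)^2)}}$.
\end{thm}

\begin{cor}
RSA is not APX-hard in any fixed dimension, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^{o(1)}})$.
\end{cor}

\section{Three dimensions}

For $d=3$ we construct a solution that is $(L/\eps)^{O(1/\eps)}$-thin. We keep the tree $T$ and a fixed dissection, and we call the coordinates $x,y,z$. We describe the construction for the $x$-direction. The solution $G$ is the union of the results for the three directions, each obtained from $T$.

\subsection{Adding rays}

The \emph{ray} from a vertex $v$ of $T$ up to $\xi$ consists of the integer points $v+(s,0,0)$ with $0\le s\le\xi-x(v)$, joined by unit edges. We call $v$ the \emph{source} of these points. A vertex of $T$ is its own source and its own descendant.

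\paragraph{Path rays.} Let $\rho(v)$ be the largest $x$-coordinate of a descendant of $v$. Partition $T$ into paths by continuing from each inner vertex to a child that maximizes $\rho$. Then $\rho$ has a constant value $\rho(P)$ on each path $P$. The path through the origin has \emph{generation} $0$. For any other path $P$, its \emph{base} $b(P)$ is the parent of its first vertex, and its generation is one more than that of the path through $b(P)$.

Similarly to Borchers and Du~\cite{BD}, we choose a residue modulo $1/\eps$ uniformly at random and \emph{select} all paths of positive generation with this residue. We select every other path of positive generation independently with probability $\eps$. For each selected $P$ we add the ray from $b(P)$ up to $\rho(P)$, whose length is at most $|P|$. The expected cost is at most $2\eps\OPT$. Let $T'$ be the tree obtained by attaching these rays to $T$ as new branches. Distinct vertices of $T'$ may lie at the same point.

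\paragraph{Column rays.} A \emph{column} is a set $\mathbb{Z}\times S$, where $S$ is the projection of a dissection cube to the $yz$-plane. Its components are those of the subgraph of $T'$ that it induces. We select each component of each column independently with probability $\eps/L$. For each selected component we add the ray from its root up to its largest $x$-coordinate. The columns of one scale are disjoint, so the expected cost is $O(\eps)\OPT$.

The root of a component is a vertex of $T$. Unless it is the origin, its $y$- or its $z$-coordinate is the smallest one in the column. Note also that no ray with source $v$ extends beyond $\rho(v)$.

\paragraph{Lists.} Let $0\le t<N$ be an integer. A path $P$ is \emph{alive} at $t$ if $x(b(P))\le t\le\rho(P)$. For each $t$ we form the following lists, breaking ties by a fixed rule.
\begin{itemize}
\item For each vertex $w$ of $T$: the paths alive at $t$ whose base is $w$ or a later vertex on the path through $w$, sorted by the distance of their base from $w$.
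\item For each column: its components that meet the plane $x=t$ and whose root has the smallest $y$-coordinate of the column, sorted by increasing $z$-coordinate of the root. A second list is defined with $y$ and $z$ exchanged.
\end{itemize}
There are $N^{O(1)}=2^{O(L)}$ lists. In a list with at least $M$ entries, none of the first $M$ is selected with probability at most $(1-\eps/L)^M$. Take a sufficiently large $M=O(L^2/\eps)$. By a union bound and Markov's inequality, we can fix the random choices so that the rays cost $O(\eps)\OPT$ and no list starts with $M$ unselected entries.

\subsection{Counting minimal points}

A point of a set is \emph{minimal} if no other point of the set is below it. Let $Y(w,t)$ be the set of points in the plane $x=t$ that lie on $T$ or on a ray and whose source is a descendant of $w$.

\begin{lem}\label{lem:subtree}
Each set $Y(w,t)$ has $(L/\eps)^{O(1/\eps)}$ minimal points.
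\end{lem}
\begin{proof}
Let $P_0$ be the part of the path through $w$ that starts at $w$. Let $P_1,\dots,P_k$, with $k<M$, be the unselected entries at the start of the list of $(w,t)$, and let $w_i$ be the first vertex of $P_i$. Let $P^*$ be the first selected entry, if there is one. Consider a minimal point $p$ with source $v$, so that $x(v)\le t\le\rho(v)$.

If $v$ is a descendant of $b(P^*)$, then $p$ is above the point where the ray of $P^*$ meets the plane. This accounts for at most one minimal point. Assume now that $v$ is not such a descendant. If $v\notin P_0$, then $v$ descends from a path that is based on $P_0$ and alive at $t$. This path is some $P_i$, and $p$ is minimal in $Y(w_i,t)$.

It remains to consider $v\in P_0$. At most one minimal point lies on $P_0$ itself. Otherwise $x(v)<t$, and $p$ lies on a ray from $v$. This is not a path ray, since its path would be a selected entry before $P^*$. So $v$ is the root of a component, of some column, that meets the plane.

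Follow this component from $v$ to the plane. Either we pass the first vertex of $P_0$ in the plane, or we leave $P_0$ at the base of a path alive at $t$. In the second case we pass one of $b(P_1),\dots,b(P_k),b(P^*)$. So the component contains one of at most $M+1$ fixed vertices. Each vertex lies in $L+1$ components, which leaves $O(LM)$ choices for $v$, and hence for $p$.

Thus the number $f(w)$ of minimal points satisfies $f(w)\le O(LM)+\sum_{i=1}^kf(w_i)$. The generation increases by one in each step of this recursion, and $k=0$ when the next generation has the chosen residue. Hence the recursion has depth at most $1/\eps$.
\end{proof}

\begin{lem}\label{lem:column}
Let $Z$ be the set of points of a column that lie in the plane $x=t$ and on $T$ or on a ray. Then $Z$ has $(L/\eps)^{O(1/\eps)}$ minimal points.
\end{lem}
\begin{proof}
The points of $Z$ with the smallest $y$-coordinate of the column are totally ordered, and likewise for $z$. So at most two of these \emph{boundary points} are minimal.

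Let $p$ be any other minimal point. Its source $v$ lies in the column. Let $C$ be the component of $v$, and let $w$ be its root. Then $p$ is minimal in $Y(w,t)$, since every point between $w$ and $p$ lies in the column. By Lemma~\ref{lem:subtree}, it suffices to show that there are at most $2M$ choices for $C$ with $w$ different from the origin.

We claim that $C$ meets the plane. This is clear unless $p$ lies on a column ray. In that case the column of the ray is contained in our column, because otherwise it would contain our column and $p$ would be a boundary point. So the component that defines the ray is part of $C$, and it meets the plane.

Hence $C$ occurs in one of the two lists, say in the first. Suppose that a selected component $C^*$ equals or precedes $C$. Its ray meets the plane in a boundary point with the smallest $y$-coordinate and with $z$-coordinate at most $z(w)\le z(p)$. This point is below $p$, a contradiction. So $C$ is among the first $M$ entries of its list.
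\end{proof}

Consider now a dissection cube $Q$ and a vertex of $G$ in $Q$. Follow its ray, if any, and then $T$ towards the origin for as long as we stay in $Q$. We end at the origin or at a point of a lower facet of $Q$. In the latter case we are on $T$ or on a ray perpendicular to that facet. So the origin, if it lies in $Q$, and the minimal points of three sets as in Lemma~\ref{lem:column} are anchors for $Q$.

Hence $G$ is $(L/\eps)^{O(1/\eps)}$-thin, and its cost is $(1+O(\eps))\OPT$. We apply Lemma~\ref{lem:light} and the DP as before.

\begin{thm}\label{thm:three}
There is a $(1+\eps)$-approximation algorithm for RSA in $\mathbb{R}^3$ with running time $2^{((\log n)/\eps)^{O(1/\eps)}}$.
\end{thm}

\section{Generalized minimum Manhattan network}

An instance of GMMN in $\mathbb{R}^d$ is \emph{$d$-separated} if the bounding boxes of all its pairs contain a common point $o$. We use two results of Das et al.~\cite[Section~3 of the arXiv version]{Das}, both for fixed $d$.
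\begin{enumerate}
\item[(i)] A $\rho$-approximation for $d$-separated instances yields an $O(\rho\log^dn)$-approximation for all instances.
\item[(ii)] For a $d$-separated instance, there is a network that joins all terminals to $o$ by Manhattan paths and whose length is $O(1)$ times the optimum of the instance.
\end{enumerate}
Given a $d$-separated instance, we apply Theorem~\ref{thm:const} in each of the $2^d$ orthants around $o$. The union is feasible, because the two paths of a pair combine at $o$ into a Manhattan path. By~(ii) it is an $O(1)$-approximation, so (i) applies with $\rho=O(1)$.

\begin{cor}
For every fixed $d$, there is a polynomial time $O(\log^dn)$-approximation algorithm for GMMN in $\mathbb{R}^d$, and hence also for the minimum Manhattan network problem.
\end{cor}

\end{document}
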